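# Pointed Hopf algebras over the sporadic groups: a short proof with no exceptions

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $0$. A finite group $G$ *collapses* if every finite-dimensional pointed Hopf algebra over $k$ with group of group-likes $G$ is isomorphic to $kG$.

**Known results.** Following partial results of Fantino [F], Andruskiewitsch, Fantino, Graña and Vendramin [AFGV] proved that the Tits group and the sporadic groups other than $Fi_{22}$, $B$ and $M$ collapse. For those three groups they showed that all simple Yetter–Drinfeld modules have infinite-dimensional Nichols algebra, except possibly for a list of modules supported on 19 conjugacy classes.

Their proof uses the classification of Nichols algebras of diagonal type [H], the Weyl groupoid theory of [AHS, HS], and extensive computer searches in subgroups, recorded in [Log]. I know of no other proof. The later methods of [ACG, AC, AAHLRV] rest on further classification theorems. In March 2026, [AC] still listed $Fi_{22}$, $B$ and $M$ as open.

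**What is new.** We prove the main theorem of [AFGV] and remove its exceptions.

> **Theorem.** Let $G$ be one of the 26 sporadic simple groups or the Tits group. Every nonzero Yetter–Drinfeld module over $G$ has an infinite-dimensional Nichols algebra. Hence $G$ collapses.

The proof uses no Weyl groupoids, no classification of Nichols algebras, no result of [AFGV] and no computer search. It rests on two classical formulas of Radford. Suppose that a simple module, supported on the class $\mathcal O$ of $g$, has a finite-dimensional Nichols algebra.

1. The formula for $S^4$ forces $g$ to have even order.
2. The trace formula shows that a product of three elements of $\mathcal O$ cannot generate a self-centralizing subgroup of prime order $\ell\ge 11$. A variant holds for $\ell=7$.

One character estimate then excludes every class except the involutions and, in six groups, elements of order 4 or 6. Two small local lemmas exclude these. The facts about the groups that we need are stated in §6 and are quoted from [ATLAS] and [GLS, Tables 5.3]. We neither use nor reprove the second theorem of [AFGV], on racks of type D.

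**Credit.** To my knowledge, Lemmas 1 and 2 and Proposition 3 are new. The study of cubic relations through Hurwitz orbits of triples and the modular group comes from Heckenberger, Lochmann and Vendramin [HLV]. Lemma 4 is a variant of a standard construction (compare [AHS]). The dihedral step in Lemma 5 is a special case of [HS, Theorem 8.6], and Lemma 6 is a special case of [H]; we prove both directly. The use of $A_4$ comes from [AF] and [AFGV].

## 2. Conventions and quoted results

Groups are finite and modules are finite-dimensional. A Yetter–Drinfeld module over $\Gamma$ is a $\Gamma$-module $V=\bigoplus_{x\in\Gamma}V_x$ with $y\cdot V_x=V_{yxy^{-1}}$. Its braiding is $c(v\otimes v')=x\cdot v'\otimes v$ for $v\in V_x$.

The Nichols algebra $\mathfrak B(V)$ is the quotient of the tensor algebra $T(V)$, with $V$ primitive, by the largest coideal contained in degrees $\ge2$. In each degree this coideal is the kernel of the quantum symmetrizer.

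Call $V$ **Nichols-finite** if $\dim\mathfrak B(V)<\infty$. Call $V$ **odd** if every $x\in\Gamma$ acts on $V_x$ as $-1$. The following facts are standard [AS, AG].

* **(N1)** If $\Gamma$ does not collapse, it has a simple Nichols-finite module.
* **(N2)** Nichols-finiteness depends only on the braiding and passes to braided subspaces. So we may pass to a graded subspace that is stable under, and supported in, a subgroup. We may also factor out a normal subgroup that acts trivially.
* **(N3)** If $\mathfrak B=\mathfrak B(V)$ is finite-dimensional with top degree $n$, then $\dim\mathfrak B^n=1$ and the multiplication $\mathfrak B^i\times\mathfrak B^{n-i}\to\mathfrak B^n$ is a perfect pairing.
* **(N4)** The bosonization $\mathfrak B(V)\#k\Gamma$ is a Hopf algebra whose group of group-likes is $\Gamma$. For $v\in V_x$ and $y\in\Gamma$,
$$yvy^{-1}=y\cdot v,\qquad \Delta v=v\otimes1+x\otimes v,\qquad S(v)=-x^{-1}v .$$

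Radford's formulas hold in any finite-dimensional Hopf algebra $H$.

* **(R1)** [R76] There are a group-like $a\in H$ and an algebra map $\alpha:H\to k$ such that $S^4(h)=\alpha^{-1}(h_{(1)})\,a\,h_{(2)}\,a^{-1}\,\alpha(h_{(3)})$ for all $h$.
* **(R2)** [R94] If $\Lambda\in H$ is a nonzero left integral, there is $\lambda\in H^*$ with $\lambda\big(S(\Lambda_{(2)})\Lambda_{(1)}\big)=\dim H$. In particular, $S(\Lambda_{(2)})\Lambda_{(1)}\neq0$.

We also use three classical facts from group theory. Here $O_2(\Gamma)$ is the largest normal 2-subgroup of $\Gamma$.

* **(G1)** (Baer; see [I, Theorem 2.13].) An involution outside $O_2(\Gamma)$ inverts an element of odd prime order.
* **(G2)** (Riemann–Hurwitz; see [Ree].) If two permutations $a,b$ generate a transitive group on $n$ points, then $a$, $b$ and $ab$ have at most $n+2$ cycles in total, counting fixed points.
* **(G3)** (Brauer [Br].) Let $P\le\Gamma$ be self-centralizing of prime order $\ell$, and let $\chi$ be an irreducible character. If $\ell\mid\chi(1)$, then $\chi$ vanishes on $P\setminus\{1\}$. Otherwise the mean of $\chi$ on $P\setminus\{1\}$ has absolute value at most $1$.

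## 3. Two consequences of Radford's formulas

**Lemma 1.** *Let $V$ be Nichols-finite over a group $\Gamma$ with trivial centre, and let $x\in[\Gamma,\Gamma]$. Then $x^2$ acts trivially on $V_x$.*

*Proof.* Apply (R1) to $\mathfrak B(V)\#k\Gamma$. Taking $h\in\Gamma$ shows that $a$ is central in $\Gamma$, so $a=1$. Let $v\in V_x$. Since $v$ is nilpotent, $\alpha^{\pm1}(v)=0$. Hence $S^4(v)=\alpha(x)^{-1}v=v$. On the other hand, $S^2(v)=x^{-1}\cdot v$ by (N4). ∎

Now let $V$ be odd. The braid group $\mathrm{Br}_3$ acts on $V^{\otimes3}$ by $\sigma_1=-c\otimes\mathrm{id}$ and $\sigma_2=-\mathrm{id}\otimes c$. Put
$$\delta=\sigma_2\sigma_1,\qquad s=\sigma_1\delta=\delta\sigma_2,\qquad z=\delta^3=s^2 .$$
The element $z$ is central. For $v_i\in V_{x_i}$, oddness gives
$$c(v_1\otimes v_2)=-x_1\cdot(v_2\otimes v_1),\qquad \delta(v_1\otimes v_2\otimes v_3)=-x_1\cdot(v_2\otimes v_3\otimes v_1).$$
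Since $c$ and $\delta$ commute with the action of $\Gamma$, iterating gives
$$c^2=x_1x_2\ \text{ on } V_{x_1}\otimes V_{x_2},\qquad z=-x_1x_2x_3\ \text{ on } V_{x_1}\otimes V_{x_2}\otimes V_{x_3}.\tag{1}$$

**Lemma 2.** *Let $V$ be odd and Nichols-finite. Let $N$ be a direct summand of the $\mathrm{Br}_3$-module $V^{\otimes3}$ on which $z=-1$. Then*
$$\dim\ker(1+\delta)|_N\ \le\ \dim\ker(1-\sigma_1)|_N .$$

*Proof.* Write $\mathfrak B=\mathfrak B(V)$. The Hopf algebra $H=\mathfrak B\#k\Gamma$ acts on itself from the right by $b\triangleleft h=S(h_{(2)})\,b\,h_{(1)}$. For $b\in\mathfrak B$ and $v\in V_x$,
$$b\triangleleft v=bv-x^{-1}vbx=bv+v\,(x^{-1}\cdot b).\tag{2}$$
So $b\mapsto1\triangleleft b$ is a degree-preserving linear map $\mathfrak B\to\mathfrak B$, and its kernel is a right ideal.

Suppose this kernel is nonzero. By (N3) it contains the top component $\mathfrak B^{\rm top}$. A nonzero left integral $\Lambda$ of $H$ satisfies $V\Lambda=0$, so $\Lambda\in\mathfrak B^{\rm top}\,k\Gamma$, again by (N3). Then $1\triangleleft\Lambda=0$, contradicting (R2). The map is therefore bijective.

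It follows that $\mathfrak B^3=1\triangleleft\mathfrak B^3$ is spanned by the elements (2) with $b\in\mathfrak B^2$. These lie in the image of $(1+\delta^{-1})V^{\otimes3}=(1+\delta)V^{\otimes3}$. The kernel of $V^{\otimes3}\to\mathfrak B^3$ is the kernel of the quantum symmetrizer
$$\Omega=(1-\sigma_2+\sigma_1\sigma_2)(1-\sigma_1).$$
Projecting to $N$, we obtain
$$N=(1+\delta)N+\ker\Omega|_N.\tag{3}$$

Let $N_i$ be the space of $\sigma_i$-fixed vectors in $N$. We claim that $\ker\Omega|_N\subseteq N_1+N_2$. Let $u\in N$ satisfy $\Omega u=0$, and consider the affine maps of $N$ given by
$$f_1(p)=u+\sigma_1(p-u),\qquad f_2(p)=\sigma_2p .$$
The maps $f_1f_2f_1$ and $f_2f_1f_2$ have the same linear part, and their values at $0$ differ by $\Omega u=0$. So $f_1,f_2$ define an affine action of $\mathrm{Br}_3$.

In this action $z$ has linear part $-1$, so it has a unique fixed point $p_0$. As $z$ is central, $f_1$ and $f_2$ both fix $p_0$. Thus $u-p_0\in N_1$ and $p_0\in N_2$, which proves the claim.

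Finally, $\delta N_2=N_1$ because $\sigma_1\delta=\delta\sigma_2$. Hence $N_2\subseteq(1+\delta)N+N_1$, and (3) becomes $N=(1+\delta)N+N_1$. Comparing dimensions gives the result. ∎

## 4. Products of three conjugates

**Proposition 3.** *Let $V$ be odd and Nichols-finite, with support a conjugacy class $\mathcal O$. Let $w$ have prime order $\ell\ge7$ and commute with no element of $\mathcal O$. Then the number of triples in $\mathcal O^3$ with product $w$ is $0$ if $\ell\ge11$, and at most $7|\mathcal O|$ if $\ell=7$.*

*Proof.* For a triple $\tau=(x_1,x_2,x_3)$ put $V_\tau=V_{x_1}\otimes V_{x_2}\otimes V_{x_3}$. These spaces all have the same dimension $r$. The braid group permutes them according to the Hurwitz action
$$\sigma_1\tau=(x_1x_2x_1^{-1},x_1,x_3),\qquad \sigma_2\tau=(x_1,x_2x_3x_2^{-1},x_2).$$

Let $Y$ be an orbit of triples with product $w$. By (1), $z$ acts on $Y$ as conjugation by $w$, so all its cycles have length $\ell$. Put $\bar Y=Y/\langle z\rangle$ and $n=|\bar Y|$. On $\bar Y$ we have $s^2=\delta^3=1$. Let $e_2$ and $e_3$ be the numbers of fixed points of $s$ and $\delta$ on $\bar Y$.

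*The orbit is small.* Let $N$ be the space of $w$-fixed vectors in $\bigoplus_{\tau\in Y}V_\tau$. By (1), $z$ has finite order on this sum and $N$ is its $(-1)$-eigenspace. So Lemma 2 applies to $N$.

The space $N$ is a direct sum of $r$-dimensional subspaces indexed by $\bar Y$, which $\mathrm{Br}_3$ permutes accordingly. Each 3-cycle of $\delta$ on $\bar Y$ contributes $r$ to $\dim\ker(1+\delta)$, because $\delta^3=-1$ on $N$. Each cycle of $\sigma_1$ contributes at most $r$ to $\dim\ker(1-\sigma_1)$. Hence $\sigma_1$ has at least $(n-e_3)/3$ cycles on $\bar Y$.

Now (G2), applied to $\sigma_1$ and $\delta$, gives
$$\frac{n-e_3}3+\frac{n+2e_3}3+\frac{n+e_2}2\le n+2,$$
that is,
$$n+2e_3+3e_2\le12.\tag{4}$$

*The prime $\ell$ divides $n$.* Choose representatives for the $\langle w\rangle$-orbits on $\mathcal O$. The triples of $Y$ whose third entry is one of these form a set of representatives $\tau_1,\dots,\tau_n$ for $\bar Y$. For $\beta\in\mathrm{Br}_3$ write $\beta\tau_i=z^{k_i}\tau_{\beta(i)}$, and put $\varphi(\beta)=\sum_i k_i\in\mathbb Z/\ell$.

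Since $z$ is central, $\varphi$ is a homomorphism. Since $\sigma_1$ does not change third entries, $\varphi(\sigma_1)=0$. Since $\sigma_2$ is conjugate to $\sigma_1$, it follows that $\varphi=0$. But $\varphi(z)=n$, so $\ell\mid n$.

*Conclusion.* By (4), $n=\ell$. Then $n$ is odd, so $e_2\ge1$, and (4) gives $n\le9$. Thus $Y$ can exist only if $\ell=7$.

In that case $|Y|=49$, and $Y$ contains at least $7$ triples with $s\tau=z^j\tau$ for some $j$. As $s^2=z$, we have $2j\equiv1\pmod7$. The third entry of $s\tau$ is $x_1$, so such a triple satisfies $x_1=w^4x_3w^{-4}$. Having product $w$, it is determined by $x_3$. There are therefore at most $|\mathcal O|$ such triples in all the orbits together, and at most $7|\mathcal O|$ triples with product $w$. ∎

## 5. Two local obstructions

We first need a way to make new Nichols-finite modules.

**Lemma 4.** *Let $V=V_1\oplus V_2\oplus V_3$ be a Nichols-finite direct sum of Yetter–Drinfeld modules, where $V_3$ may be zero. Let $U\subseteq V_1\otimes V_2$ be a submodule on which $1-c^2$ is injective. Then $U\oplus V_3$ is Nichols-finite.*

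*Proof.* Write $\mathfrak B=\mathfrak B(V)$. Define an algebra map $f:T(U\oplus V_3)\to\mathfrak B$ as the inclusion on $V_3$, and by sending $u\in U$ to the image of $(1-c)u$. It is a map of Yetter–Drinfeld modules, and
$$\Delta f(u)=f(u)\otimes1+1\otimes f(u)+(1-c^2)u .$$
In particular $f$ is injective on $U\oplus V_3$.

Grade $\mathfrak B$ by giving $V_1,V_2,V_3$ the weights $1,-1,0$. The image of $\Delta f$ lies in the subalgebra of $\mathfrak B\otimes\mathfrak B$ where the left factor has weight $\ge0$. On this subalgebra, the projection $\pi$ onto left weight $0$ is multiplicative, and it kills $(1-c^2)u\in V_1\otimes V_2$.

So $\pi\Delta f=(f\otimes f)\Delta$, both sides being algebra maps that agree on generators. Hence $\ker f$ is a coideal. It is graded, because $f$ sends degree $n$ to elements of degree $n$ in the letters from $V_1\oplus V_3$. Thus it lies in degrees $\ge2$, and $\mathfrak B(U\oplus V_3)$ is a quotient of the image of $f$. ∎

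An element is *real* if it is conjugate to its inverse.

**Lemma 5.** *Let $V$ be odd and Nichols-finite over $\Gamma$, and let $V_g\ne0$. Suppose that $\dim V_g\ge2$, or that $g$ is real and $g^2\neq1$. Then the image of $g$ in $\bar K=C_\Gamma(g^2)/\langle g^2\rangle$ lies in $O_2(\bar K)$.*

*Proof.* Let $W$ be the sum of the $V_x$ with $\langle x^2\rangle=\langle g^2\rangle$. By oddness, $\langle g^2\rangle$ acts trivially on $W$. So $W$ is an odd Nichols-finite module over $\bar K$. Since $g$ has even order, its image $t$ is an involution. Both $V_g$ and $V_{g^{-1}}$ lie in $W_t$, so $\dim W_t\ge2$.

Suppose $t\notin O_2(\bar K)$. By (G1), $t$ inverts an element $a$ of odd prime order $p$. Let $D=\langle t,a\rangle$, a dihedral group of order $2p$. Two independent vectors of $W_t$ generate a direct sum $W'\oplus W''$ of modules over $D$. Each summand has one line over each of the $p$ reflections.

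The component of $W'\otimes W''$ of degree $a$ is a sum of $p$ lines, permuted cyclically by $a$. So it contains $u\ne0$ with $a\cdot u=\zeta u$, where $\zeta$ is a primitive $p$-th root of unity. By (1), $c^2=\zeta$ on the submodule $U=ku\oplus k(t\cdot u)$. By Lemma 4, $U$ is Nichols-finite.

But $D$ has trivial centre and $a\in[D,D]$. Lemma 1 gives $\zeta^2=1$, a contradiction. ∎

Now consider an odd module over an elementary abelian 2-group. Take linearly independent homogeneous eigenvectors $v_i$, with degrees $g_i$ and characters $\chi_i$. Say that $v_i$ and $v_j$ are **joined** if $\chi_i(g_j)\chi_j(g_i)=-1$, that is, if $c^2=-1$ on $v_i\otimes v_j$.

**Lemma 6.** *If the module is Nichols-finite, this graph has no cycle.*

*Proof.* Choose a cycle $v_1,\dots,v_n$ of least length among all counterexamples. It has no chords.

Suppose $n\ge4$. By Lemma 4 we may replace $v_1$ and $v_2$ by the single vector $v_1\otimes v_2$, of degree $g_1g_2$ and character $\chi_1\chi_2$. The new module is odd, since $(\chi_1\chi_2)(g_1g_2)=(-1)^3$. The new vector is joined to $v_3$ and to $v_n$. This gives a shorter cycle, a contradiction.

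So $n=3$. Let $N$ be the span of the six tensors $v_i\otimes v_j\otimes v_l$ with $\{i,j,l\}=\{1,2,3\}$. On $N$, the element $g_1g_2g_3$ acts as $\prod_{i,j}\chi_i(g_j)=(-1)^3(-1)^3=1$. So $z=-1$ on $N$ by (1).

The operator $\delta$ permutes the six lines in two 3-cycles, so $\dim\ker(1+\delta)|_N=2$. But $\sigma_1^2=-1$ on $N$, so $\sigma_1$ has no nonzero fixed vector. This contradicts Lemma 2. ∎

## 6. Proof of the Theorem

By (N1) and (N2), it suffices to rule out a simple Nichols-finite module $V$ over $G$. The support of $V$ is a conjugacy class $\mathcal O$. Fix $g\in\mathcal O$.

By Schur's lemma, $g$ acts on $V_g$ as a scalar, and by Lemma 1 this scalar is $\pm1$. It is not $1$, since a nonzero vector of $V_g$ would then generate a polynomial algebra. So **$V$ is odd and $g$ has even order**. There are three cases.

* **Case A:** $g$ is an involution.
* **Case B:** $G\in\{Co_1,Co_2,Co_3,Fi_{23},M\}$ and $g$ has order 4 or 6; or $G$ is the Baby Monster and $g^2$ lies in the class 2B.
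* **Case C:** all other $g$ of even order.

### Case A

> **Fact A.** Every involution of $G$ lies in the derived subgroup of its centralizer, or in a subgroup isomorphic to $A_4$.

This is read from the ATLAS as follows. All elements of order 4 are real. If $b$ inverts an element $a$ of order 4, then $a^2=aba^{-1}b^{-1}$ is a commutator in $C_G(a^2)$. The power maps leave nine classes of involutions that are not squares.

* The classes 2A of $Fi_{22}$, $Fi_{23}$ and $B$ are central in the perfect subgroups $2.U_6(2)$, $2.Fi_{22}$ and $2.{}^2E_6(2)$.
* The classes 2A of $J_1$ and $M_{12}$ meet an $A_4$ inside $2\times A_5$ and $A_4\times S_3$, respectively.
* The classes 2B of $J_2$, $HS$, $Co_3$ and $Ru$ meet an $A_4$ inside $A_4\times A_5$, $5{:}4\times A_5$, $A_4\times S_5$ and $(2^2\times Sz(8)){:}3$, respectively.

Since $O_2(G)=1$, Lemma 5 gives $\dim V_g=1$. As $g$ acts on this line as $-1$, it is not in the derived subgroup of $C_G(g)$. So $g$ lies in an $A_4$.

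Let $g_1,g_2,g_3\in\mathcal O$ be the involutions of this $A_4$, and let $\chi_i$ be the character of the four-group on the line $V_{g_i}$. Conjugating by an element of order 3 gives $\chi_2(g_1)=\chi_1(g_3)$. Hence
$$\chi_1(g_2)\chi_2(g_1)=\chi_1(g_2g_3)=\chi_1(g_1)=-1 .$$
By symmetry the three lines are pairwise joined, contradicting Lemma 6.

### Case B

> **Fact B.** In Case B the element $g$ is real. Put $K=C_G(g^2)$ and $Q=O_2(K)$.
>
> 1. If $g$ has order 6, then $Q=1$.
> 2. If $g$ has order 4, then either $Q$ is elementary abelian, or $Q$ is the direct product of an elementary abelian group and an extraspecial group with centre $\langle g^2\rangle$. In the latter case $K$ acts irreducibly on $Q/Z(Q)$.

For (1), the centralizer of an element of order 3 in the five groups either has a 3-group as its generalized Fitting subgroup, or appears in the second column below. For (2), the last two columns list all the relevant involution centralizers.

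| $G$ | Order 3 | Order 2, $Q$ elementary abelian | Order 2, $Q$ nonabelian |
|---|---|---|---|
| $Co_3$ | $3\times L_2(8){:}3$ | $2.S_6(2)$, $2\times M_{12}$ | none |
| $Co_2$ | $3\times U_4(2).2$ | $2^{10}{:}A_6.2^2$ | $2^{1+8}{:}S_6(2)$, $(2^4\times2^{1+6}).A_8$ |
| $Co_1$ | $3.Suz$, $3^2.U_4(3).2$, $3\times A_9$ | $(2^2\times G_2(4)){:}2$, $2^{11}{:}M_{12}{:}2$ | $2^{1+8}.O_8^+(2)$ |
| $Fi_{23}$ | $3\times O_7(3)$ | $2.Fi_{22}$, $2^2.U_6(2).2$ | $(2^2\times2^{1+8}).(3\times U_4(2)).2$ |
| $M$ | $3.Fi_{24}'$, $3\times Th$ | $2.B$ | $2^{1+24}.Co_1$ |
| $B$ | not needed | not needed | $2^{1+22}.Co_2$ (class 2B) |

By Lemma 5, the image of $g$ is a nontrivial element of $O_2(K/\langle g^2\rangle)$. If $g$ has order 6, the preimage of this subgroup in $K$ is $\langle g^2\rangle\times Q$, because $g^2$ is central of order 3. This contradicts $Q=1$.

So $g$ has order 4 and lies in $Q$. Hence $Q$ is of the second kind in Fact B(2). Put $t=g^2$, and let $X\subseteq Q$ be the $K$-class of $g$. Each $x\in X$ is noncentral in $Q$, and the elements of $Q$ that do not commute with $x$ conjugate it to $xt=x^{-1}$. So $X$ is a union of pairs $\{x,x^{-1}\}$.

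Each pair fails to commute with the same number $\nu$ of other pairs. We claim that $\nu\ge2$. By irreducibility $X$ spans $Q/Z(Q)$, so $\nu\ge1$. If $\nu=1$, the matrix of the commutator form on the pairs is a permutation matrix. The images of the pairs in $Q/Z(Q)$ are then linearly independent. Their sum is a nonzero $K$-fixed vector, contradicting irreducibility. This proves the claim.

The element $t$ acts trivially on $\bigoplus_{x\in X}V_x$. This space is therefore an odd Nichols-finite module over the elementary abelian group $Q/\langle t\rangle$.

For each pair choose a $Q$-eigenvector $v_x^+=u+u'$ with $u\in V_x$ and $u'\in V_{x^{-1}}$. Both components are nonzero, since $Q$ interchanges the two spaces. Then $v_x^-=u-u'$ is an independent eigenvector. Its character differs from that of $v_x^+$ by a sign, exactly on the elements that do not commute with $x$.

Consequently, if $x$ and $y$ do not commute, each of $v_x^\pm$ is joined to exactly one of $v_y^\pm$. Every vertex of this finite graph has at least $\nu\ge2$ neighbours, so the graph has a cycle. This contradicts Lemma 6.

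### Case C

Write $T$ for the Tits group. In six groups we set aside one or two small characters.

> **Fact C.** Let $\ell,d,m$ be as in the first table below, and let $g$ be as in Case C.
>
> 1. $G$ has a self-centralizing subgroup $P$ of order $\ell$.
> 2. $|C_G(g)|\le m$.
> 3. Every nontrivial irreducible character of degree prime to $\ell$ has degree at least $d$, apart from those set aside in the second table. These satisfy the bounds shown there.

Entries involving powers of 10 are rounded bounds. The column $\varepsilon$ is an upper bound for $m^{3/2}/d^2$.

| $G$ | $\ell$ | $d$ | $m$ | $\varepsilon$ | $G$ | $\ell$ | $d$ | $m$ | $\varepsilon$ |
|---|---|---|---|---|---|---|---|---|---|
| $M_{11}$ | 11 | 10 | 8 | .23 | $O'N$ | 31 | 10944 | 80640 | .20 |
| $M_{12}$ | 11 | 16 | 32 | .71 | $Ly$ | 31 | 120064 | 120960 | .01 |
| $M_{22}$ | 11 | 21 | 32 | .42 | $HN$ | 19 | 8910 | $10^5$ | .40 |
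| $M_{23}$ | 23 | 22 | 32 | .38 | $Th$ | 31 | 27000 | 387072 | .34 |
| $M_{24}$ | 23 | 231 | 384 | .15 | $Co_3$ | 23 | 275 | 192 | .04 |
| $J_1$ | 19 | 56 | 10 | .02 | $Co_2$ | 23 | 275 | 864 | .34 |
| $J_2$ | 7 | 36 | 96 | .73 | $Co_1$ | 23 | 27300 | $5\cdot10^5$ | .48 |
| $J_3$ | 19 | 85 | 96 | .14 | $Fi_{22}$ | 13 | $10^5$ | $10^6$ | .10 |
| $J_4$ | 43 | 299367 | 5406720 | .15 | $Fi_{23}$ | 23 | 30888 | $5\cdot10^5$ | .38 |
| $HS$ | 11 | 896 | 3840 | .30 | $Fi_{24}'$ | 23 | 1603525 | $10^8$ | .39 |
| $McL$ | 11 | 252 | 360 | .11 | $B$ | 31 | $10^{10}$ | $10^{13}$ | .32 |
| $Suz$ | 13 | 5940 | 46080 | .29 | $M$ | 59 | $10^{10}$ | $10^{10}$ | .01 |
| $He$ | 17 | 1029 | 672 | .02 | $T$ | 13 | 300 | 192 | .03 |
| $Ru$ | 29 | 3276 | 7680 | .07 | | | | | |

| $G$ | $M_{24}$ | $HS$ | $Ru$ | $T$ | $Fi_{22}$ | $B$ |
|---|---|---|---|---|---|---|
| Degrees set aside | 45, 45 | 175 | 378, 378 | 27, 27 | 3080 | 9458750 |
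| Bound on $\lvert\chi(g)\rvert$ | 3 | 15 | 20 | 3 | 100 | $10^4$ |

Let $\eta$ be the sum of $|\chi(g)|^3/\chi(1)^2$ over the characters set aside. The tables give $\varepsilon<3/4$ and $\eta<1/4$ for every group.

By Frobenius' formula, the number of triples in $\mathcal O^3$ with product $w$ is
$$\frac{|\mathcal O|^3}{|G|}\sum_{\chi\in\operatorname{Irr}G}\frac{\chi(g)^3\,\overline{\chi(w)}}{\chi(1)^2}.$$
Average this over $w\in P\setminus\{1\}$ and apply (G3). The trivial character contributes $1$ to the sum, and the characters of degree divisible by $\ell$ contribute $0$. The characters set aside contribute at most $\eta$ in absolute value. By column orthogonality, the rest contribute in absolute value at most
$$\frac1{d^2}\sum_\chi|\chi(g)|^3\le\frac1{d^2}\Big(\sum_\chi|\chi(g)|^2\Big)^{3/2}=\frac{|C_G(g)|^{3/2}}{d^2}\le\varepsilon .$$
So some $w\in P\setminus\{1\}$ is the product of at least
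$$(1-\varepsilon-\eta)\,\frac{|\mathcal O|^3}{|G|}>0$$
triples in $\mathcal O^3$. Since $C_G(w)=P$ has odd order, $w$ commutes with no element of $\mathcal O$. If $\ell\ge11$, this contradicts Proposition 3.

The only remaining group is $J_2$, where $\ell=7$. Here $\eta=0$, $|G|=604800$ and $|\mathcal O|\ge604800/96=6300$. The number of triples is thus at least
$$\frac14\cdot\frac{6300^2}{604800}\,|\mathcal O|>16\,|\mathcal O|,$$
which again contradicts Proposition 3.

All three cases are impossible, and the Theorem is proved. ∎
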